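\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\Bbbk}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Prim}{\mathsf{Prim}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Tor}{\mathsf{Tor}}
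\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\id}{\mathsf{Id}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}

\title[Cartier-Milnor-Moore over singular varieties]{The Cartier-Milnor-Moore theorem for bialgebroids over singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bialgebroid; Lie-Rinehart algebra; universal enveloping algebra; primitives; differential operators; cusps}
\subjclass[2020]{16T05; 16S30; 16S32; 13N10; 13A35}

\begin{document}

\begin{abstract}
Over an affine variety of characteristic zero without cusps in codimension one, for instance a normal or seminormal one, every projective, cocommutative and conilpotent bialgebroid of finite rank is the universal enveloping algebra of a projective Lie-Rinehart algebra. Graded projectivity is not assumed. The statement fails near every cusp.
\end{abstract}

\maketitle
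\tableofcontents

\section*{Introduction}

Over a field of characteristic zero, a cocommutative conilpotent bialgebra is the universal enveloping algebra of its primitive elements \cite{MilnorMoore}. Moerdijk and Mr\v{c}un \cite{MM} extended this theorem to bialgebroids over a commutative base, where Lie algebras are replaced by Lie-Rinehart algebras \cite{Rinehart}. Saracco \cite{Saracco} obtained a recognition theorem of the same kind for the Connes-Moscovici bialgebroids of anchored Lie algebras. Both results assume \emph{graded projectivity}: every quotient of the primitive filtration is projective over the base.

This assumption contains much of the conclusion. A cocommutative conilpotent bialgebroid may be viewed as the algebra of distributions on a formal groupoid. Its projectivity over the base is a flatness condition on the groupoid, whereas graded projectivity says that the groupoid is smooth. Over a field, the point of Cartier's theorem is that smoothness is automatic.

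Over a general base it is not. Kr\"ahmer and Mahaman \cite{KM} showed that the differential operators on $\K[t^2,t^3]$ form a cocommutative conilpotent Hopf algebroid, although they are not generated by derivations, and they raised the problem of a classification beyond the graded projective case. Their work is related to that of Ben-Zvi and Nevins \cite{BN} on cuspidal varieties. It starts from a question going back to Sweedler \cite{Sweedler}: for which algebras $A$ is the ring of differential operators $\cD(A)$ a left Hopf algebroid? For a nodal curve, $\cD(A)$ is not even a bialgebroid \cite{Mahaman}. In derived geometry every formal groupoid has a Lie algebroid \cite{GR}, but this is a complex and need not be a vector bundle.

We prove that, in finite rank, cusps are the only obstruction. Let $A$ be an affine domain over an algebraically closed field of characteristic zero, with normalization $B$. A \emph{cusp} of $A$ is a prime $\fp$ of height one such that $A_\fp$ is singular and $B_\fp$ is local with the same residue field as $A_\fp$. Normal domains, and more generally seminormal ones, have no cusps. The \emph{rank} of a bialgebroid is the generic rank of its module of primitives.

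\begin{theorem*}
Let $\cH$ be a cocommutative conilpotent $A$-bialgebroid of finite rank which is projective as an $A$-module. Then $\cH$ is the universal enveloping algebra of a projective Lie-Rinehart algebra if and only if its action on $A$ preserves every cusp. In particular, this is always the case when $A$ has no cusps.
\end{theorem*}

This is part of Theorem \ref{thm:main}. No condition is imposed on the singularities in codimension two or more. Conversely, every cusp has an affine neighbourhood carrying a counterexample (Corollary \ref{cor:sharp}).

The main tool is an extension of Seidenberg's theorem \cite{Seidenberg} that a differentially simple local ring of a variety is regular. We show that a local ring of a variety which is simple under a left Hopf algebroid acting by differential operators is Cohen-Macaulay and geometrically unibranch, with regular normalization (Theorem \ref{thm:simple}). No flatness or cocommutativity is needed here. This is essential, because we apply the result after adjoining derivations to the given action. The proof goes by reduction modulo $p$. It draws on Kunz's use of the Frobenius map to detect regularity \cite{Kunz}, on the relation between differential operators and Frobenius summands \cite{SVdB}, and on an analogue of Skryabin's freeness theorem for simple module algebras \cite{Skryabin}.

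Section \ref{sec:prelim} reduces the problem to one about the fibres of $\cH$ and isolates the part of the Hopf structure that we need. In Section \ref{sec:val} we show that a stable ideal gives rise to stable valuations. Section \ref{sec:simple} contains the extension of Seidenberg's theorem. In Section \ref{sec:MM} we prove the main theorem, treating regular simple bases in \S\ref{ssec:regular} and arbitrary varieties in \S\ref{ssec:main}. Sharpness and the consequences for Sweedler's question are in \S\ref{ssec:sharp}.

\subsection*{Notation}
The field $\K$ is algebraically closed of characteristic $0$, and $\ot=\ot_\K$. Base algebras are commutative. For such an algebra $R$, we write $\Der(R)$ and $\cD(R)$ for its $\K$-linear derivations and differential operators. A ring containing $R$ is regarded as an $R$-module by left multiplication, and $\ot_R$ refers to this structure. The tensor product of bimodules is written $\bt$, so that $ha\bt g=h\bt ag$ for $a\in R$.

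Given a set of operators on $R$, an ideal is \emph{stable} if they preserve it, and $R$ is \emph{simple} if $0$ and $R$ are the only stable ideals. We freely use three standard facts about a derivation $\delta$ of an excellent $\K$-algebra. It preserves the radical of each ideal that it preserves. It preserves the reduced ideal of the singular locus (Seidenberg's theorem; use the automorphism $\exp(t\delta)$ of $R[[t]]$). Finally, it preserves the Fitting ideals of any finitely generated module carrying an additive operator $\nabla$ with $\nabla(am)=\delta(a)m+a\nabla(m)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Admissible bialgebroids}

By an \emph{$R$-bialgebroid} we mean a left bialgebroid $(\cH,\Delta,\varepsilon)$ over $R$ whose source and target coincide. It acts on $R$ by $h(a)=\varepsilon(ha)$, and
\begin{equation}\label{eq:comm}
ha=\sum h_{(1)}(a)\,h_{(2)}=\sum h_{(2)}(a)\,h_{(1)}\qquad(h\in\cH,\ a\in R).
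\end{equation}
It is a \emph{left Hopf algebroid} \cite{Schauenburg} if the map
\[\beta\colon\cH\bt\cH\to\cH\ot_R\cH,\qquad h\bt g\mapsto\sum h_{(1)}\ot h_{(2)}g,\]
is bijective. Let $\cH^+=\ker\varepsilon$, and let $F_n$ be the sum of $R$ and the kernel of the iterated reduced coproduct $\cH^+\to(\cH^+)^{\ot_R(n+1)}$. Thus $F_1=R\oplus\Prim(\cH)$, and $\Prim(\cH)$ is a Lie-Rinehart algebra. One calls $\cH$ \emph{conilpotent} if $\cH=\bigcup_nF_n$.

\begin{definition}
An $R$-bialgebroid is \emph{admissible} if it is cocommutative, conilpotent and projective as an $R$-module. If $R$ is a domain, its \emph{rank} is the rank of the $R$-module $\Prim(\cH)$.
\end{definition}

Let $\cH$ be admissible. By flatness, $\Delta(h)-h\ot1\in F_{n-1}\ot_R\cH$ for $h\in F_n$, and so $[F_n,R]\subseteq F_{n-1}$ by \eqref{eq:comm}. Hence $\beta$ maps $F_n\bt\cH$ to $F_n\ot_R\cH$ and induces the identity on the successive quotients. Admissible bialgebroids are therefore left Hopf algebroids.

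An \emph{$\cH$-algebra} is a commutative algebra $S$ in the monoidal category of $\cH$-modules. For such an $S$, the coalgebra $\cH_S=S\ot_R\cH$ is an admissible $S$-bialgebroid with product
\[(s\ot h)(s'\ot h')=\sum s\,h_{(1)}(s')\ot h_{(2)}h'.\]
If $S$ is flat over $R$, then $\Prim(\cH_S)=S\ot_R\Prim(\cH)$. The elements of $F_n$ act on $S$ by differential operators of order at most $n$. Consequently localizations of $\cH$-algebras, and completions of noetherian local ones, are $\cH$-algebras. So are quotients by stable ideals.

If $R$ is a noetherian domain and $\cH$ has finite rank, then $\Prim(\cH)$ is finitely generated, being a submodule of finite rank of a free module. The next lemma is a variant of the theorem of \cite{MM}.

\begin{lemma}\label{lem:easy}
Let $\cH$ be admissible. If $L=\Prim(\cH)$ is projective, then $U(R,L)\to\cH$ is an isomorphism. The hypothesis holds when $R$ is regular of dimension at most $2$.
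\end{lemma}

\begin{proof}
The iterated reduced coproduct embeds $F_n/F_{n-1}$ in $(\cH^+)^{\ot_Rn}$. Its image consists of symmetric tensors killed by the reduced coproduct in each factor. Since $L$ and $\cH^+$ are flat, these tensors lie in $L^{\ot_Rn}$. The composite
\[\Sym^n(L)\twoheadrightarrow\mathsf{gr}_nU(R,L)\to F_n/F_{n-1}\hookrightarrow(L^{\ot_Rn})^{\mathfrak S_n}\]
is the symmetrization, which is bijective. Hence the middle map is bijective. For the last claim, $L$ is the kernel of a map between projective modules.
\end{proof}

\subsection{Symmetric fibres}

For a free $R$-module $W$, regard $\Sym(W)$ as a coalgebra in which $W$ is primitive. If $C$ is a cocommutative conilpotent coalgebra, every linear map $\rho\colon C\to W$ with $\rho(1)=0$ is the linear component of a unique coalgebra map $\Phi_\rho\colon C\to\Sym(W)$ \cite[Appendix]{MM}. If $L$ is a free Lie-Rinehart algebra, ordered monomials identify $U(R,L)$ with $\Sym(L)$ as a coalgebra.

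Over a field, we call $C$ \emph{symmetric of dimension $r$} if $C\cong\Sym(W)$ with $\dim W=r$, possibly infinite. If $\rho$ is a projection onto $\Prim(C)$, then $\Phi_\rho$ is injective, and it is bijective exactly when $C$ is symmetric. The property can thus be checked after a field extension.

\begin{lemma}\label{lem:fibre}
Let $(R,\fm)$ be noetherian local, and let $\cH$ be an admissible $R$-bialgebroid whose fibre $C=\cH/\fm\cH$ is symmetric.
\begin{enumerate}[label=(\alph*)]
\item For each $m\ge1$, every primitive of $C$ lifts to an element of $\cH^+$ which is primitive modulo $\fm^m$.
\item If $R$ is a domain, $\cH$ has finite rank $r$ and $C$ is symmetric of dimension $r$, then $\Prim(\cH)$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\cH^+$ is free. Lifting the linear component of an isomorphism $C\cong\Sym(\Prim(C))$, we obtain a coalgebra map $\Phi\colon\cH\to\Sym(W)$, with $W$ free, which is bijective modulo $\fm$. Both modules are free, so $\Phi$ is bijective modulo every $\fm^m$. This proves (a) and shows that $\Phi$ is injective.

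In case (b), $\Phi$ embeds $\Prim(\cH)$ in $W$ with torsion cokernel. Given $w\in W$, write $cw=\Phi(X)$ with $c\neq0$ and $X$ primitive. Then $X\in c\cH+\fm^m\cH$ for all $m$. Krull's intersection theorem, applied to each coordinate, gives $X=cX'$. The element $X'$ is primitive and $\Phi(X')=w$. Hence $\Prim(\cH)\cong W$.
\end{proof}

\subsection{Rings of operators of Hopf type}

We need a weak form of the Hopf condition which passes to the image of an action. It is close to the depth two condition of \cite{KS}. Let $R$ be a domain and $R\subseteq\cE\subseteq\cD(R)$ a subring. We write $\tau=\tau^1\bt\tau^2$ for elements of $\cE\bt\cE$, omitting the sum, and set
\[Z(\cE)=\{\tau\in\cE\bt\cE\mid a\tau=\tau a\text{ for all }a\in R\}.\]
For $\tau\in Z(\cE)$, let $\bar\tau\in\cE$ be the operator $a\mapsto\tau^1(a\,\tau^2(1))$. Let $Z_0(\cE)$ consist of those $\tau\in Z(\cE)$ for which there are finitely many $\sigma_i,\rho_i\in Z(\cE)$ with
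\begin{equation}\label{eq:Z0}
\tau^1\bt1\bt\tau^2=\sum_i\sigma_i^1\bt\sigma_i^2\rho_i^1\bt\rho_i^2 .
\end{equation}

\begin{definition}
The ring $\cE$ is \emph{of Hopf type} if the $R$-linear map $Z_0(\cE)\to\cE$, $\tau\mapsto\bar\tau$, is surjective.
\end{definition}

If $\varphi$ is an $R$-linear map between $\cE$-modules and $\tau\in Z(\cE)$, then $\tau\cdot\varphi=\tau^1\circ\varphi\circ\tau^2$ is again $R$-linear. For $a\in R$, the element $\tau^1a\tau^2$ of $\cE$ commutes with $R$, so it is multiplication by $\bar\tau(a)$. Therefore, for $\tau$ as in \eqref{eq:Z0},
\begin{equation}\label{eq:hom}
\tau\cdot(a\,\id)=\bar\tau(a)\,\id\qquad\text{and}\qquad\tau\cdot(\psi\circ\varphi)=\sum_i(\sigma_i\cdot\psi)\circ(\rho_i\cdot\varphi).
\end{equation}
In particular $\bar\tau(ab)=\sum_i\bar\sigma_i(a)\bar\rho_i(b)$. So products of stable ideals are stable when $\cE$ is of Hopf type. Being of Hopf type is preserved by localization and by extension of the ground field.

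\begin{lemma}\label{lem:hopftype}
\begin{enumerate}[label=(\alph*)]
\item If a left Hopf algebroid over $R$ acts on $R$ by differential operators, then its image in $\cD(R)$ is of Hopf type.
\item The ring generated by a ring of Hopf type and by $\Der(R)$ is of Hopf type.
\item Let $R$ be a local ring of an affine domain, with completion a domain $O$. If $O\ot_R\cE\subseteq O\ot_R\cD(R)=\cD(O)$ is a ring of Hopf type, then so is $\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\tau_h=h_+\bt h_-=\beta^{-1}(h\ot1)$. Then $\beta(a\tau_h)=ah\ot1=\beta(\tau_ha)$, so $\tau_h$ commutes with $R$. Applying $\id\ot\varepsilon$ to $\beta(\tau_h)$ and using \eqref{eq:comm} gives $h_+\varepsilon(h_-)=h$. Coassociativity gives
$\sum h_{+(1)}\ot h_{+(2)}\bt h_-=\sum h_{(1)}\ot h_{(2)+}\bt h_{(2)-}$.
Applying $\beta^{-1}$ to the first two factors, we obtain
\[h_+\bt1\bt h_-=\sum h_{(1)+}\bt h_{(1)-}h_{(2)+}\bt h_{(2)-}.\]
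These identities pass to the image.

(b) For any $\cE$, the set $Z_0(\cE)$ is closed under the product $\tau\sigma=\tau^1\sigma^1\bt\sigma^2\tau^2$: one multiplies the decompositions \eqref{eq:Z0} factor by factor. Moreover $\overline{\tau\sigma}=\bar\tau\bar\sigma$. So the image of $Z_0(\cE)$ is a subring. It contains each derivation $\delta\in\cE$, as one sees by taking $\tau=\delta\bt1-1\bt\delta$.

(c) The bimodule tensor powers of $O\ot_R\cE$ over $O$ arise from those of $\cE$ by applying $O\ot_R-$. The module $Z(\cE)$ is the common kernel of finitely many $R$-linear maps, so $Z(O\ot_R\cE)\subseteq O\ot_RZ(\cE)$ by flatness. The right-hand side of \eqref{eq:Z0} is bilinear in $\sigma_i$ and $\rho_i$, and $Z_0(\cE)$ is the kernel of the map from $Z(\cE)$ to the quotient of $\cE\bt\cE\bt\cE$ by such sums. Hence $Z_0(O\ot_R\cE)\subseteq O\ot_RZ_0(\cE)$. We conclude by faithful flatness.
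\end{proof}

\section{Stable ideals and valuations}\label{sec:val}

Let $R$ be an excellent domain over a field of any characteristic, with fraction field $K$. Let $J$ be a nonzero proper ideal, and put $J^j=R$ for $j\le0$. The normalization
\[\cR=\bigoplus_{j\in\mathbb Z}I_j\,t^j\]
of $R[Jt,t^{-1}]$ is a finite extension. A homogeneous element of its conductor provides $c\in R\setminus\{0\}$ and $l\ge0$ with
\begin{equation}\label{eq:BS}
c\,I_j\subseteq J^{j-l}\qquad\text{for all }j\in\mathbb Z.
\end{equation}
Each minimal prime $\fP$ of $t^{-1}\cR$ is homogeneous of height one. It defines a discrete valuation $v$, a \emph{Rees valuation} of $J$. Put $e=v(t^{-1})>0$, so that $v\ge je$ on $I_j$. If $z\in K$ and $v(z)\ge je$, then $zt^j\in\cR_\fP$, and so
\begin{equation}\label{eq:fraction}
z=g/f\qquad\text{with}\qquad g\in I_{j+i},\quad f\in I_i,\quad v(f)=ie
\end{equation}
for some $i$.

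\begin{lemma}\label{lem:val}
Let $D$ be a differential operator on $R$ of order at most $n$, with $D(J^j)\subseteq J^j$ for $1\le j\le n$. Let $m\ge1$ be such that $(mn)!\neq0$ in $R$. Then
\[m\big(v(z)-v(Dz)\big)\le(l+1)e+v(c)\qquad\text{for all }z\in K^\times.\]
\end{lemma}

\begin{proof}
For $j>n$, the relation $[\dots[D,g_1],\dots,g_j](1)=0$ expresses $D(g_1\cdots g_j)$ through the values of $D$ on shorter subproducts, each multiplied by the remaining factors. By induction, $D$ preserves all powers of $J$.

Hence $Q=D^m\circ c$ maps $I_j$ to $J^{j-l}$. Let $v(z)\ge je$ and write $z$ as in \eqref{eq:fraction}. A high iterated commutator of $Q$ with $f$ vanishes, so $Q(z)$ is an integral linear combination of the elements $f^{-a}Q(f^az)$ with $a\ge1$. Since $f^az\in I_{j+ai}$, we get $v(Qz)\ge(j-l)e$. Consequently
\begin{equation}\label{eq:bound}
v(z)-v(D^mz)\le(l+1)e+v(c)\qquad\text{for all }z\in K^\times.
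\end{equation}

We may assume $D\ne0$. By \eqref{eq:bound} for $m=1$, the integers $v(z)-v(Dz)$ have a maximum $\lambda$. Then $D$ induces a nonzero differential operator $\bar D$ of degree $-\lambda$ on the graded domain associated with $(K,v)$. Let $n'\le n$ be its order. As $n'!$ is invertible, polarization provides an element $a$ such that $\sigma=\mathsf{ad}_a^{n'}(\bar D)$ is a nonzero multiplication operator. Then
\[\mathsf{ad}_a^{mn'}(\bar D^m)=\frac{(mn')!}{(n'!)^m}\,\sigma^m\neq0 .\]
So $v(z)-v(D^mz)=m\lambda$ for some $z$, and \eqref{eq:bound} gives the claim.
\end{proof}

\begin{proposition}\label{prop:val}
Let $R$ be an excellent domain over $\K$, let $\cE\subseteq\cD(R)$ be of Hopf type, and let $J$ be a nonzero proper stable ideal. Then $v(Dz)\ge v(z)$ for all $D\in\cE$, all $z\in K$ and all Rees valuations $v$ of $J$. In particular:
\begin{enumerate}[label=(\alph*)]
\item each $\fP\cap R$ is a stable prime containing $J$;
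\item if $R$ is normal, then each $I_j$ is stable;
\item if $R$ is local of dimension one, then $\cE$ preserves its normalization.
\end{enumerate}
\end{proposition}

\begin{proof}
The powers of $J$ are stable, so we may let $m\to\infty$ in Lemma \ref{lem:val}. This gives the inequality and (a). If $R$ is normal, $I_j$ is cut out in $R$ by the conditions $v\ge je$, whence (b). In case (c), the normalization $B$ is a principal ideal domain. Writing $JB=fB$, we have $\cR=B[ft,t^{-1}]$, so the Rees valuations restrict on $K$ to multiples of the valuations at the maximal ideals of $B$, and all of these occur.
\end{proof}

\section{Seidenberg's theorem for Hopf algebroids}\label{sec:simple}

\begin{theorem}\label{thm:simple}
Let $R=A_\fq$ be a local ring of an affine domain $A$ over $\K$. Suppose that $R$ is simple under a ring $\cE\subseteq\cD(R)$ of Hopf type. Then $R$ is Cohen-Macaulay, and its normalization is a regular local ring with the same residue field as $R$.
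\end{theorem}

\subsection{Reduction modulo \texorpdfstring{$p$}{p}}

By Lemma \ref{lem:hopftype}(b) we may assume $\Der(R)\subseteq\cE$. Let $K$ be the fraction field of $A$, let $B$ be its normalization, and let $P=\K[x_1,\dots,x_d]\subseteq A$ be a Noether normalization, with $d\ge1$. Let $y\in A$ be a primitive element of $K$ over the fraction field of $P$, with minimal polynomial $g$. Let $(M_\bullet,\partial)$ be a resolution of $A$ by finitely generated free $A\ot A$-modules. Choose $c\in A\setminus\{0\}$ such that
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} the derivations $\delta_i=c\,\partial/\partial x_i$ preserve $A$;
\item\label{C2} $c$ is a multiple of $g'(y)$;
\item\label{C3} multiplication by $c\ot1$ on $M_{d+1}$ has the form $\partial s+s'\partial$, with $s,s'$ linear over $A\ot A$.
\end{enumerate}
The last condition can be met because, if $A_b$ is smooth, then $A_b$ has projective dimension at most $d$ over $A_b\ot A$. It implies that $c$ kills $\Tor^A_{d+1}(-,-)$. We record the identity
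\begin{equation}\label{eq:lower}
c\,\delta_i(c^jf)-j\,\delta_i(c)\,c^jf=c^{j+2}\,\partial f/\partial x_i .
\end{equation}

Extend $\K$ to an algebraic closure of the residue field of $\fq$, and localize at the resulting closed point over $\fq$. The new local ring is still simple. Indeed, a nonzero stable ideal contains a nonzero polynomial in the $x_i$, hence a power of $c$ by \eqref{eq:lower}, hence $1$. The conclusions of the theorem descend along this faithfully flat extension, which commutes with normalization. So we may assume that $\fq=\fm$ is maximal and that $x_i\in\fm$.

Choose a non-principal ultrafilter on the set of primes, and algebraically closed fields $\K_p$ of characteristic $p$ which are so large that $\K$ embeds in their ultraproduct. The words \emph{almost all} refer to this ultrafilter. On a finitely generated subring $\Lambda\subseteq\K$, the embedding is given by homomorphisms $\Lambda\to\K_p$ for almost all $p$, and each nonzero element of $\Lambda$ survives for almost all $p$. We thus obtain reductions $P_p\subseteq A_p\subseteq B_p$ and local rings $(R_p,\fm_p)$. By generic flatness and constructibility \cite[\S9]{EGA}, the following holds for almost all $p$. The ring $A_p$ is a domain of dimension $d$ with normalization $B_p$, the polynomial $g$ is still the minimal polynomial of $y$, the element $c$ is nonzero, $M_\bullet$ remains a resolution in degrees at most $d+1$, and \ref{C1}--\ref{C3} hold.

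An operator of order at most $n$ is determined by its values on the monomials of degree at most $n$ in generators of $A$, subject to finitely many linear conditions. So each $D\in\cE$ has a reduction $D_p$ on $R_p$ for almost all $p$, and each identity among operators persists for almost all $p$. If $p>n$, then $D_p$ is linear over $p$-th powers, because $\mathsf{ad}_{a^p}=\mathsf{ad}_a^p$.

A \emph{stable family} is a family $J=(J_p)$ of ideals $J_p\subseteq R_p$ such that, for each $D\in\cE$, we have $D_p(J_p)\subseteq J_p$ for almost all $p$. Equalities and inclusions of families are meant for almost all $p$. Sums and products of stable families are stable, and so is the family $\fm^{[p]}$ of Frobenius powers of the maximal ideals. A \emph{layer} is a quotient $\fa'/\fa$ of stable families with $\fm^{[p]}\subseteq\fa\subsetneq\fa'$.

An identity in a tensor power of $\cE$ follows from finitely many relations among finitely many operators. Hence, for a fixed $\tau\in Z_0(\cE)$ and fixed layers, the following is true for almost all $p$: the action of $\tau$ is defined on all $R_p$-linear maps between these layers, and it satisfies \eqref{eq:hom}.

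\subsection{The size and the freeness of the layers}

The first lemma is a known form of the Brian\c{c}on-Skoda theorem \cite{LS}. We include the tight closure proof of \cite{HH} to make the uniformity in $p$ visible.

\begin{lemma}\label{lem:BS}
For almost all $p$ and every $\fm_p$-primary ideal $J\subseteq R_p$, the inclusion \eqref{eq:BS} holds with our element $c$ and with $l=d$.
\end{lemma}

\begin{proof}
We drop the index $p$, and let $q$ run over the powers of $p$. By separability, $K^{1/q}=K\ot_PP^{1/q}$ and $g$ is the minimal polynomial of $y$ over $P^{1/q}$. The element $g'(y)$ multiplies the integral closure of $P^{1/q}$ into $P^{1/q}[y]$. Hence $cB^{1/q}\subseteq A\ot_PP^{1/q}$ by \ref{C2}. The case $q=1$ gives \eqref{eq:BS} in degrees at most $d$.

Let $z\in I_{j+d}$ with $j\ge1$, and let $\mathfrak b$ be a reduction of $J$ generated by $d$ elements. Since $\cR$ is finite over $R[\mathfrak bt,t^{-1}]$, there is $b\in P\setminus\{0\}$ with $bI_i\subseteq\mathfrak b^i$ for all $i$. Then $bz^q\in\mathfrak b^{(j+d)q}\subseteq(J^j)^{[q]}$. Taking $q$-th roots,
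\[c\,b^{1/q}z\in J^j\,(R\ot_PP^{1/q}).\]
For $q>\deg b$ there is a $P$-linear map $P^{1/q}\to P$ sending $b^{1/q}$ to $1$. Its $K$-linear extension yields $cz\in J^j$.
\end{proof}

\begin{lemma}\label{lem:size}
There are constants $\gamma_1,\gamma_2>0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $J\supseteq\fm^{[p]}$ is a proper stable family, then $c^{\lfloor\gamma_1p\rfloor}\notin J_p$ for almost all $p$.
\item If $N$ is a layer, then $\dim N_p\ge\gamma_2p^d$ for almost all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By simplicity there is $D\in\cE$ with $D(c)=1$, say of order at most $n$, with $n\geq1$. For almost all $p$, the operator $D_p$ preserves $J_p,\dots,J_p^n$. Suppose $c^r\in J_p$, and let $v$ be a Rees valuation of $J_p$, so that $0<e\le r\,v(c)$. Apply Lemmas \ref{lem:val} and \ref{lem:BS} with $z=c$ and $m=\lfloor(p-1)/n\rfloor$. We get $m\le(d+1)r+1$. Thus $\gamma_1=1/(2n(d+1))$ works.

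(b) The annihilator $J$ of $N$ is a proper stable family, by the first identity in \eqref{eq:hom}. Put $r=\lfloor\gamma_1p/3\rfloor$. We claim that the operators $x^\alpha\delta_1^{\mu_1}\cdots\delta_d^{\mu_d}$ with $|\alpha|,|\mu|\le r$ are linearly independent on $N_p$ for almost all $p$.

Otherwise some $\sum_\mu f_\mu\delta^\mu$ kills $N_p$, where the $f_\mu\in P_p$ have degree at most $r$ and are not all zero. Take $\mu$ of maximal length with $f_\mu\ne0$. Commuting $\mu_i$ times with each $x_i$, we find $\mu!\,c^{|\mu|}f_\mu\in J_p$. Since $r<p$, at most $r$ applications of \eqref{eq:lower} give $c^{3r}\in J_p$, against (a). The claim follows, and therefore $(\dim N_p)^2\ge\binom{r+d}{d}^2$. Thus $\gamma_2=(\gamma_1/3)^d/d!$ works.
\end{proof}

As $A$ is finite over $P$, the dimension of $R_p/\fm_p^{[p]}$ is at most a constant times $p^d$. By Lemma \ref{lem:size}(b), chains of stable families containing $\fm^{[p]}$ have bounded length. Fix a chain
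\[\fm^{[p]}=\fa_0\subsetneq\fa_1\subsetneq\dots\subsetneq\fa_s=(R_p)_p\]
which cannot be refined. Put $J=\fa_{s-1}$ and $S_p=R_p/J_p$.

\begin{lemma}\label{lem:free}
If $N=\fa_i/\fa_{i-1}$, then $N_p$ is a free $S_p$-module for almost all $p$.
\end{lemma}

\begin{proof}
The stable family $\fa_{i-1}+J\fa_i$ differs from $\fa_i$ by Nakayama's lemma, so $JN=0$. Let $E_p\subseteq\End_{R_p}(N_p)$ consist of the sums of composites of $R_p$-linear maps $N_p\to S_p\to N_p$, and put
\[J'_p=\{a\in R_p\mid a\,\id\in E_p\}.\]
By \eqref{eq:hom}, each $\tau\in Z_0(\cE)$ preserves $E_p$ for almost all $p$, and so $J'$ is a stable family containing $J$.

Let $n_1,n_2,\dots$ be minimal generators of $N_p$, with coordinate functionals $\lambda_j\colon N_p\to\K_p$ modulo $\fm_p$. If $a$ lies in the socle of $S_p$, then $n\mapsto\lambda_j(n)a$ is an $R_p$-linear map to $S_p$, and $an=\sum_j\lambda_j(n)a\,n_j$. So $J'$ strictly contains $J$, and hence $J'_p=R_p$. The identity of $N_p$ therefore factors through a free $S_p$-module.
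\end{proof}

\subsection{Regularity of the normalization}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Let $O$ be the completion of $R_p$, and write $O^p$ for its subring of $p$-th powers. Let $\cW$ be the ring of $O^p$-linear endomorphisms of $O$ which preserve all the ideals $\fa_{i,p}O$. It contains $O$ and, for each $D\in\cE$, it contains $D_p$ for almost all $p$. Hence the layers of our chain are simple $\cW$-modules for almost all $p$: otherwise, intermediate submodules would form a stable family refining the chain. Fix such a $p$ for which, in addition, $\gamma_2p>1$, $c\notin J_p$, and Lemmas \ref{lem:size}(b) and \ref{lem:free} apply to these layers. Put $n=\dim S_p$.

The ring $\cW$ is finite over the complete local ring $O^p$, so it is semiperfect. A nonzero idempotent of $\cW$ acts nontrivially on $O/\fm_p^{[p]}O$, by Nakayama's lemma. Therefore every simple $\cW$-module is one of the layers. By Lemma \ref{lem:free}, the semisimple quotient of $\cW$ is a product of matrix algebras over $\K_p$ whose sizes are divisible by $n$. Lifting idempotents, we write $1=\pi_1+\dots+\pi_n$ with the $\pi_i$ orthogonal and pairwise equivalent. Thus
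\[O=\pi_1O\oplus\dots\oplus\pi_nO,\]
and elements of $\cW$ give isomorphisms between the summands.

The ring $O$ is reduced and equidimensional, and its total ring of fractions $Q$ is free of rank $p^d$ over $Q^p$. The elements of $\cW$ extend $Q^p$-linearly to $Q$. So $n$ divides $p^d$. Since $n\ge\gamma_2p^d>p^{d-1}$, we have $n=p^d$, and each $\pi_iQ$ is free of rank one over $Q^p$.

Put $O'=O\cap Q^p$. This is a noetherian local ring with residue field $\K_p$, and $\cW$ acts $O'$-linearly. Some $\pi_iO$ contains a unit $u$, and then $\pi_iO=O\cap Q^pu=O'u$. Consequently $O$ is free over $O'$.

Let $\fn$ be the maximal ideal of $O'$ and $M=O/\fn O$. The ideal $\fn O+J_pO$ is a proper $\cW$-submodule of $O$, so $\fn O\subseteq J_pO$ and $cM\ne0$. By flatness,
\[\Tor^{A_p}_{d+1}(M,M)=\Tor^{O}_{d+1}(M,M)\cong\Tor^{O'}_{d+1}(\K_p,\K_p)\ot_{\K_p}M.\]
The left-hand side is killed by $c$, by \ref{C3}. So $\Tor^{O'}_{d+1}(\K_p,\K_p)=0$, and $O'$ is regular. It follows that $O$ is Cohen-Macaulay. Moreover, the ring $\{z\in Q\mid z^p\in O\}$ is an integral extension of $O$ isomorphic to $O'$, so it is the normalization of $O$.

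Thus, for almost all $p$, the ring $R_p$ is Cohen-Macaulay and $B_p$ has exactly one point over $\fm_p$, which is regular. A failure of any of these properties over $\K$ would persist for almost all $p$. This proves the theorem.
\end{proof}

We will need a version for complete rings. Operators with formal coefficients cannot in general be reduced modulo $p$, but at an isolated singularity the ring that they generate with the derivations is algebraic.

\begin{corollary}\label{cor:complete}
Let $(O,\fm)$ be a complete noetherian local domain over $\K$ of dimension at least $2$, with residue field finitely generated over $\K$ and with regular punctured spectrum. If some ring $\cE\subseteq\cD(O)$ of Hopf type does not preserve $\fm$, then $O$ is regular.
\end{corollary}

\begin{proof}
Choose a coefficient field containing $\K$. By Artin's theorem \cite[Theorem 3.8]{Artin}, a complete local algebra which is smooth outside its closed point is the completion of a local ring essentially of finite type over its coefficient field. So $O$ is the completion of a local ring $R$ of an affine domain over $\K$, and $R$ is regular outside its closed point.

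We may assume $\Der(O)\subseteq\cE$. The quotient of $\cD(R)$ by the subring generated by $R$ and $\Der(R)$ is supported at the closed point. It is thus unchanged by $O\ot_R-$, and its $R$-submodules and $O$-submodules coincide. Hence $\cE=O\ot_R\cE_0$ with $\cE_0=\cE\cap\cD(R)$. By Lemma \ref{lem:hopftype}(c), the ring $\cE_0$ is of Hopf type. It does not preserve the maximal ideal of $R$, for otherwise $\cE$ would preserve $\fm$ by continuity.

The regular localizations of $R$ are simple under $\Der(R)$. So a nonzero proper $\cE_0$-stable ideal would be primary to the maximal ideal, which Proposition \ref{prop:val}(a) excludes. By Theorem \ref{thm:simple}, $R$ is Cohen-Macaulay with regular normalization. It is normal by Serre's criterion, hence regular.
\end{proof}

\section{An intrinsic description of universal enveloping algebras}\label{sec:MM}

\subsection{Simple regular bases}\label{ssec:regular}

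In this subsection, $(Y,\fm,\kappa)$ is a complete regular local $\K$-algebra with $\kappa$ finitely generated over $\K$ and with regular parameters $y_1,\dots,y_s$, $s\ge1$. We fix an admissible $Y$-bialgebroid $\cH$ under which $Y$ is simple, and put $C=\cH/\fm\cH$.

The dual $C^*=\Hom_Y(\cH,\kappa)$ is a commutative ring under convolution. By conilpotency it is local, with maximal ideal $\fn=\{f\mid f(1)=0\}$, and $\bigcap_m\fn^m=0$. The formula $\theta(a)(h)=h(a)\bmod\fm$ defines a local homomorphism $\theta\colon Y\to C^*$. Its kernel is a proper stable ideal, so $\theta$ is injective.

\begin{lemma}\label{lem:flat}
Every $\fm$-adically complete $\cH$-module $N$ is flat over $Y$.
\end{lemma}

\begin{proof}
Let $(n_j)$ lift a basis of $N/\fm N$, with coordinate functionals $\lambda_i\colon N\to\kappa$. The completion of the free module on the $n_j$ is flat and maps onto $N$. It suffices to show that a convergent relation $\sum_ja_jn_j=0$ is trivial.

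Define $\Lambda_i\colon N\to C^*$ by $\Lambda_i(n)(h)=\lambda_i(hn)$. By \eqref{eq:comm}, $\Lambda_i(an)=\theta(a)\Lambda_i(n)$. Given $m$, choose a finite set $\Sigma$ of indices outside which $a_j\in\fm^m$. Then $\sum_{j\in\Sigma}\theta(a_j)\Lambda_i(n_j)\in\fn^m$. The matrix $(\Lambda_i(n_j))_{i,j\in\Sigma}$ is the identity modulo $\fn$, hence invertible. So $\theta(a_j)\in\fn^m$ for all $j$ and $m$, and $a_j=0$.
\end{proof}

\begin{lemma}\label{lem:symmetric}
The coalgebra $C$ is symmetric, and it has a primitive $\xi$ with $\theta(y_1)(\xi)=1$.
\end{lemma}

\begin{proof}
The space $C$ is a right $\cH$-module in which every element is killed by a power of $\fm$. So $C^*$ is an $\fm$-adically complete left $\cH$-module, and $Y$ acts on it through $\theta$, by \eqref{eq:comm}. By Lemma \ref{lem:flat}, the sequence $y_1,\dots,y_s$ is regular on $C^*$. View $C$ as a module over the polynomial ring $\kappa[y]$, with $\kappa$ acting on the left and the $y_i$ on the right. Dualizing the Koszul complex gives $\Ext^1_{\kappa[y]}(\kappa,C)=0$. Thus $C$ is an injective $\kappa[y]$-module.

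Its socle $G=\{g\in C\mid g\fm=0\}$ is the annihilator of the ideal $\theta(\fm)C^*$, hence a subcoalgebra. We claim that $G$ is symmetric. Let $h_1,\dots,h_n\in\cH^+$ lift primitives $g_1,\dots,g_n$ of $G$. Since $h_i\fm\subseteq\fm\cH$, the class of $h_1\cdots h_n$ lies in $G$. The same inclusion and induction on $n$ show that its coproduct is $\sum_\Sigma h_\Sigma\ot h_{\Sigma^c}$, where $\Sigma$ runs over the subsets of $\{1,\dots,n\}$ and $h_\Sigma$ is the class of the ordered subproduct. So its image under the embedding $G\to\Sym(\Prim(G))$ has leading term $g_1\cdots g_n$, and the embedding is onto.

By the universal property of symmetric coalgebras, there is a coalgebra retraction $\eta\colon C\to G$. Likewise, the functionals $\theta(y_i)$ define a coalgebra map $\pi\colon C\to\Sym(\kappa^s)$. Consider the coalgebra map
\[(\eta\ot\pi)\Delta\colon C\longrightarrow G\ot_\kappa\Sym(\kappa^s).\]
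It is $\kappa[y]$-linear if the $y_i$ act on the last factor as partial derivatives, and it is bijective on socles. Since $C$ is injective, it is bijective. Take for $\xi$ the element corresponding to the first basis vector of $\kappa^s$.
\end{proof}

The use of depth three in the next proof is modelled on the Frobenius theorem with singularities \cite{Malgrange}.

\begin{proposition}\label{prop:regular}
Suppose that $\cH$ has finite rank and that $L=\Prim(\cH)$ is locally free on the punctured spectrum $V$ of $Y$. Then $L$ is free.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:easy} we may assume $s\ge3$, so that $H^1(V,\mathcal O)=0$. The module $T=\Der(Y)$ is free of finite rank, with basis the partial derivatives with respect to the $y_i$ and to a transcendence basis of a coefficient field. Moreover $\cD(Y)=U(Y,T)$. Let $\omega\colon L\to T$ be the anchor.

Over $V$, the bialgebroid $\cH$ is the enveloping algebra of $L$. The bracket makes $\ker\omega$ and $\operatorname{coker}\omega$ into modules over the Lie-Rinehart algebra $L$. The Fitting ideals of $\operatorname{coker}\omega$ are therefore $\cH$-stable over $V$, and simplicity implies that $\operatorname{coker}\omega$ is locally free there. The modules $\ker\omega$ and $N=(\operatorname{coker}\omega)^{**}$ are reflexive, so they coincide with their sections over $V$. Hence they are $\cH$-modules, and they are free by Lemma \ref{lem:flat}. Let $\nu\colon T\to N$ be the natural map. Since $H^1(V,\ker\omega)=0$, we have $\omega(L)=\ker\nu$.

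Over $V$, the sheaf $\omega(L)$ is an involutive subbundle of $T$. So the order filtration of $\cD/\cD\omega(L)$ has the free quotients $\Sym^n(N)$ there. As $H^1(V,\mathcal O)=0$, this filtration splits. Projecting to $N$ and taking sections, we obtain a $Y$-linear map $\varphi\colon\cD(Y)\to N$ which extends $\nu$ and kills the image of $\cH^+$.

By Lemmas \ref{lem:symmetric} and \ref{lem:fibre}(a), for each $m$ there is $h\in\cH^+$, primitive modulo $\fm^m$, such that $h(y_1)$ is a unit. It induces a derivation $Y\to Y/\fm^m$. So its image in $\cD(Y)$ is congruent modulo $\fm^m\cD(Y)$ to some $\delta\in T$. Applying $\varphi$ gives $\nu(\delta)\in\fm^mN$. For large $m$, the Artin-Rees lemma yields $\delta\in\ker\nu+\fm T$. Thus there is $X\in L$ such that $\omega(X)(y_1)$ is a unit.

The operator $[X,-]$ shows that $\omega(X)$ preserves the Fitting ideals of $L$ and their radicals. It does not preserve $\fm$, so none of these ideals is $\fm$-primary. Hence $L$ is free.
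\end{proof}

\subsection{The Cartier-Milnor-Moore theorem}\label{ssec:main}

\begin{proposition}\label{prop:normal}
Let $A$ be a normal affine domain and $\cH$ an admissible $A$-bialgebroid of finite rank $r$. Then $\Prim(\cH)$ is projective.
\end{proposition}

\begin{proof}
Suppose not. Let $(O,\fm)$ be the completion of $A$ at a generic point of the non-free locus of $\Prim(\cH)$. It is a normal domain. The module $\Prim(\cH_O)$ is not free, but it is locally free of rank $r$ on the punctured spectrum. By Lemma \ref{lem:easy}, $\dim O\ge2$.

It suffices to find a local homomorphism of $\cH$-algebras $O\to O'$ such that $\Prim(\cH_{O'})$ is free of rank $r$. Indeed, the fibre of $\cH_{O'}$ is then symmetric of dimension $r$, by Lemma \ref{lem:easy}. It is a scalar extension of the fibre of $\cH_O$, and Lemma \ref{lem:fibre}(b) gives a contradiction.

Let $J$ be the largest proper stable ideal of $O$. It is prime by Proposition \ref{prop:val}(a), and $Y=O/J$ is simple. We distinguish three cases.

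\smallskip
\emph{Case $\dim Y\ge2$.} On the punctured spectrum of $Y$, the coalgebra $\cH_Y$ is locally symmetric on $r$ generators. So $\cH_Y$ is, there, the enveloping algebra of a locally free Lie-Rinehart algebra of rank $r$. The non-maximal localizations of $Y$ are thus simple under derivations, and therefore regular. By Corollary \ref{cor:complete}, $Y$ is regular. By Proposition \ref{prop:regular}, we may take $O'=Y$.

\smallskip
In the other cases $J\neq0$. Let $\cR\subseteq O[t,t^{-1}]$ and $\fP$ be as in Section \ref{sec:val}, and let $\cH$ act on Laurent polynomials through their coefficients. By Proposition \ref{prop:val}, $\cR$ is an $\cH$-algebra and $\fP\cap O=J$. Note that $\cH_{O'}$ has rank $r$ for every $\cH$-algebra $O'$ which is a domain containing $O$.

\smallskip
\emph{Case $\dim Y=0$.} The discrete valuation ring $O'=\cR_\fP$ dominates $O$, and Lemma \ref{lem:easy} applies.

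\smallskip
\emph{Case $\dim Y=1$.} Choose $a\in\fm\setminus J$. The homogeneous ideal $\fP+a\cR$ is proper, because its part of degree zero is $J+aO$. A prime $\mathfrak Q$ minimal over it has height two, as $\cR$ is a catenary domain, and it lies over $\fm$. Let $O'$ be the completion of $\cR_{\mathfrak Q}$. This is a normal domain of dimension two, with residue field finitely generated over $\K$. Its maximal ideal is not stable, since it contracts to $\fm\ne J$. By Corollary \ref{cor:complete}, $O'$ is regular, and Lemma \ref{lem:easy} applies again.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be an affine domain over $\K$, with normalization $B$ and fraction field $K$. For an admissible $A$-bialgebroid $\cH$ of finite rank, the following are equivalent:
\begin{enumerate}[label=(MM\arabic*)]
\item\label{M1} $\Prim(\cH)$ is projective and $U(A,\Prim(\cH))\to\cH$ is an isomorphism;
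\item\label{M2} for each prime $\fp$ of height one, $\cH_{A_\fp}$ is generated by $A_\fp$ and its primitives;
\item\label{M3} every cusp of $A$ is stable under $\cH$;
\item\label{M4} the action of $\cH$ on $K$ preserves $B$.
\end{enumerate}
In general, the non-free locus of $\Prim(\cH)$ is the union of the divisors defined by the cusps which are not stable.
\end{theorem}

\begin{proof}
Clearly \ref{M1} implies \ref{M2}. Derivations preserve the singular locus, so \ref{M2} implies \ref{M3}.

Assume \ref{M3}, and let $\fp$ be a prime of height one such that $A_\fp$ is singular. Then $A_\fp$ is not simple: this holds by hypothesis if $\fp$ is a cusp, and by Theorem \ref{thm:simple} otherwise. By Proposition \ref{prop:val}(c), $\cH$ preserves $B_\fp$. The same is trivially true when $A_\fp$ is regular. Since $B$ is the intersection of the rings $B_\fp$ over all primes of height one, \ref{M4} follows.

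Assume \ref{M4}, so that $B$ is an $\cH$-algebra, and let $r$ be the rank. By Proposition \ref{prop:normal} and Lemma \ref{lem:easy}, all fibres of $\cH_B$ are symmetric of dimension $r$. Every prime of $A$ lies under a prime of $B$, so the same holds for $\cH$. Lemmas \ref{lem:fibre}(b) and \ref{lem:easy} give \ref{M1}.

The last claim follows by applying the equivalence to the localizations $A_f$.
\end{proof}

\subsection{Cusps and rings of differential operators}\label{ssec:sharp}

\begin{lemma}\label{lem:D}
Let $A$ be an affine domain.
\begin{enumerate}[label=(\alph*)]
\item If $\cD(A)$ is projective over $A$, then it is an admissible bialgebroid with primitives $\Der(A)$.
\item If $A$ is Cohen-Macaulay and its normalization is smooth and bijective on points, then $\cD(A)$ is projective and $A$ is simple under $\cD(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cD(A,M)$ for the differential operators from $A$ to a module $M$.

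(a) The modules of principal parts are finitely presented, so $M\ot_A\cD(A)=\cD(A,M)$ for flat $M$. Apply this, for $D\in\cD(A)$, to the operator $b\mapsto D\circ b$ with values in $M=\cD(A)$. We obtain $D(ab)=\sum_iD_i'(a)D_i''(b)$ with $D_i',D_i''\in\cD(A)$. Thus the coproduct of $\cD(K)=U(K,\Der(K))$ restricts to $\cD(A)$. The remaining properties are inherited, because the tensor powers of $\cD(A)$ embed in those of $\cD(K)$.

(b) Ben-Zvi and Nevins \cite[\S2.2]{BN} prove that in this case $M\ot_A\cD(A)=\cD(A,M)$ for every $M$. So $\cD(A)$ is flat. It is Mittag-Leffler, since $\cD(A,\prod M_i)$ embeds in $\prod\cD(A,M_i)$. Being countably generated, it is projective \cite{RG}. If a stable ideal $J$ lies in a maximal ideal $\fm$, then $J$ is killed by $\cD(A)/\fm\cD(A)=\cD(A,A/\fm)$. This is the space of all functionals vanishing on a power of $\fm$, so $J=0$.
\end{proof}

\begin{corollary}\label{cor:sharp}
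An affine domain $A$ has no cusps if and only if, for every $f\ne0$, the functors $U(A_f,-)$ and $\Prim$ are inverse equivalences between finitely generated projective Lie-Rinehart algebras over $A_f$ and admissible $A_f$-bialgebroids of finite rank.
\end{corollary}

\begin{proof}
If $A$ has no cusps, combine Theorem \ref{thm:main} with the equality $\Prim(U(A_f,L))=L$ for projective $L$ \cite{MM}. If $\fp$ is a cusp, there is $f\notin\fp$ such that $A_f$ satisfies the hypotheses of Lemma \ref{lem:D}(b). Then $\cD(A_f)$ is admissible of finite rank and does not preserve $\fp A_f$. So it violates \ref{M3}.
\end{proof}

We conclude with the consequences for the question of Sweedler and Kr\"ahmer-Mahaman. A Hopf algebroid structure on $\cD(A)$ is understood to induce the natural action on $A$.

\begin{corollary}\label{cor:D}
Let $A$ be an affine domain with normalization $B$.
\begin{enumerate}[label=(\alph*)]
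\item If $A$ has no cusps, then $\cD(A)$ is projective over $A$ if and only if $\Der(A)$ is.
\item Suppose that $A$ is simple under $\cD(A)$, or that $B$ is smooth, as for curves. Then $\cD(A)$ is a left Hopf algebroid if and only if $A$ is Cohen-Macaulay and its normalization is smooth and bijective on points.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) One implication follows from Lemma \ref{lem:D}(a) and Theorem \ref{thm:main}. Conversely, if $\Der(A)$ is projective, then $\cD(A)=U(A,\Der(A))$ \cite[\S2]{KM}, which is projective by the PBW theorem \cite{Rinehart}.

(b) The conditions are sufficient by Lemma \ref{lem:D}. They are necessary by Theorem \ref{thm:simple}, once $A$ is known to be simple. Suppose then that $B$ is smooth, that $\cD(A)$ is a left Hopf algebroid, and that $J$ is a nonzero proper stable ideal. Take nonzero elements $f\in J$ and $c\in A$ with $cB\subseteq A$. There is $E\in\cD(B)$ with $E(cf)=1$. The operator $cE\in\cD(A)$ sends $cf$ to $c$, so it lowers the Rees valuations of $J$. This contradicts Proposition \ref{prop:val}.
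\end{proof}

\subsection{Final remarks}

A singular normal surface with free tangent sheaf has been announced in \cite{OpenAI}. Its ring of differential operators is an enveloping algebra, so such a surface shows that the alternative hypotheses of Corollary \ref{cor:D}(b) cannot both be dropped. None of our proofs depends on this example.

Three questions are left open. We do not know whether Theorem \ref{thm:main} holds in infinite rank. The theorem locates the failure of the Cartier-Milnor-Moore property, but it does not classify the bialgebroids which move a cusp; in view of \cite{BN}, one may ask whether they are all Morita equivalent to enveloping algebras over the normalization. Finally, our base algebras are commutative, and we do not address the graded projectivity hypothesis in the noncommutative setting of \cite{Saracco}.

\begin{thebibliography}{99}

\bibitem{Artin} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

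\bibitem{BN} D.~Ben-Zvi, T.~Nevins, \emph{Cusps and $\mathcal D$-modules}, J. Amer. Math. Soc. \textbf{17} (2004), 155--179.

\bibitem{GR} D.~Gaitsgory, N.~Rozenblyum, \emph{A study in derived algebraic geometry, Vol. II}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{HH} M.~Hochster, C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on-Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem{KS} L.~Kadison, K.~Szlach\'anyi, \emph{Bialgebroid actions on depth two extensions and duality}, Adv. Math. \textbf{179} (2003), 75--121.

\bibitem{KM} U.~Kr\"ahmer, M.~Mahaman, \emph{The ring of differential operators on a monomial curve is a Hopf algebroid}, arXiv:2405.08490.

\bibitem{Kunz} E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

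\bibitem{LS} J.~Lipman, A.~Sathaye, \emph{Jacobian ideals and a theorem of Brian\c{c}on-Skoda}, Michigan Math. J. \textbf{28} (1981), 199--222.

\bibitem{Mahaman} M.~Mahaman, \emph{The ring of differential operators on a nodal curve is not a bialgebroid}, arXiv:2605.18568.

\bibitem{Malgrange} B.~Malgrange, \emph{Frobenius avec singularit\'es 2. Le cas g\'en\'eral}, Invent. Math. \textbf{39} (1977), 67--89.

\bibitem{MilnorMoore} J.~W.~Milnor, J.~C.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{MM} I.~Moerdijk, J.~Mr\v{c}un, \emph{On the universal enveloping algebra of a Lie algebroid}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3135--3145; arXiv:0801.3929.

\bibitem{OpenAI} OpenAI, \emph{A singular normal affine surface with free tangent sheaf}, preprint (2026), github.com/openai/math.

\bibitem{RG} M.~Raynaud, L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

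\bibitem{Rinehart} G.~S.~Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. \textbf{108} (1963), 195--222.

\bibitem{Saracco} P.~Saracco, \emph{On anchored Lie algebras and the Connes-Moscovici's bialgebroid construction}, arXiv:2009.14656.

\bibitem{Schauenburg} P.~Schauenburg, \emph{Duals and doubles of quantum groupoids ($\times_R$-Hopf algebras)}, Contemp. Math. \textbf{267} (2000), 273--299.

\bibitem{Seidenberg} A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\bibitem{Skryabin} S.~Skryabin, \emph{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2597--2623.

\bibitem{SVdB} K.~E.~Smith, M.~Van den Bergh, \emph{Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. \textbf{75} (1997), 32--62.

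\bibitem{Sweedler} M.~E.~Sweedler, \emph{Groups of simple algebras}, Publ. Math. IH\'ES \textbf{44} (1974), 79--189.

\end{thebibliography}

\end{document}
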